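# Exactly $3K-1$ half-duplex relays are needed for virtual full-duplex operation in interfering relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $K$ source–destination pairs communicating over $L$ slots through $N$ half-duplex relays that interfere with one another. Shin, Mai, Jung and Yang showed that $K(L-1)/L$ degrees of freedom (DoF) are achievable if $N=\omega(\mathsf{snr}^{3K-2})$. We show that $N=3K-1$ relays suffice, for every $L$ and almost every channel. We also prove that $3K-2$ relays do not suffice, whatever coding is used. This converse holds for alternate relaying when $L\ge3$, and for every half-duplex schedule when $L\ge 2K+1$. In our scheme the relays decode polynomials and remove inter-relay interference by differentiating them. Finally, if the relays have only local channel knowledge and exchange no control messages, we reduce the exponent $3K-2$ to $1$.

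## 1. Model and results

### 1.1 Model

We use the $K\times N\times K$ channel with interfering relays of [1]. All nodes have one antenna, and there are no direct source–destination links. A block has $L\ge2$ slots of $n$ channel uses each. As in [1], the channel is constant over the block and $n$ may be arbitrarily large.

In each slot, each relay either listens or transmits. This *schedule* may depend on the channel and the power, but not on the messages or the noise. Let $\mathcal T_t$ be the set of relays transmitting in slot $t$. A listening relay $i$ and destination $k$ receive, respectively,

$$
Y_i(t)=\sum_{k=1}^K h_{ik}X_k(t)+\sum_{j\in\mathcal T_t}g_{ij}U_j(t)+Z_i(t),\qquad
V_k(t)=\sum_{j\in\mathcal T_t}f_{kj}U_j(t)+Z'_k(t).
$$

All signals lie in $\mathbb C^n$, and the noise samples are i.i.d. $\mathcal{CN}(0,1)$. The source signal $X_k(t)$ is a function of the message $W_k$, and the messages are independent and uniform. The relay signal $U_j(t)$ is any function of that relay's earlier receptions. Each node has average power at most $P=\mathsf{snr}$. *Alternate relaying*, which is used in [1], means $\mathcal T_{t+1}=\mathcal T_t^{\,c}$ for all $t$.

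The relay links are reciprocal: $g_{ij}=g_{ji}$. Let $\theta$ be the vector of distinct channel coefficients. "Almost every $\theta$" refers to Lebesgue measure. Such statements hold with probability one under *Rayleigh fading*, where the entries of $\theta$ are i.i.d. $\mathcal{CN}(0,1)$.

The rate of user $k$ is $H(W_k)/(nL)$. Let $C(\theta,P)$ be the supremum of the sum rates achievable with vanishing error probability as $n\to\infty$, when the nodes know $\theta$. Throughout, $K$ and $L$ are fixed.

### 1.2 Previous results

- Shin, Mai, Jung and Yang [1, Theorem 1] achieve $K(L-1)/L$ DoF under Rayleigh fading if $N=\omega(P^{3K-2})$. They use relay selection based on local channel knowledge.
- Lin, Shin and Jung [2] extend this to $s$ streams per multi-antenna pair with $N=\omega(P^{3sK-s-1})$. For $s=1$ the condition is unchanged.
- Shomorony and Avestimehr [3] achieve $K$ DoF with $K$ full-duplex relays that do not interfere. In the present model, running their two hops in separate slots gives about $K/2$.
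- Gou, Wang and Jafar [4] treat two pairs with two full-duplex interfering relays.
- For $K=1$, two alternating half-duplex relays are known to suffice; see [5] and its references.

To my knowledge, $N=\omega(P^{3K-2})$ is the best previously stated condition for general $K$ in this model, and no bound independent of $P$ was known.

### 1.3 New results

**Theorem 1.** If $N\ge 3K-1$ and $L\ge2$, then for almost every $\theta$,
$$\lim_{P\to\infty}\frac{C(\theta,P)}{\log P}=\frac{K(L-1)}{L}.$$
This is achieved by alternate relaying with groups of $K$ and $2K-1$ relays.

**Theorem 2.** Let $N\le 3K-2$. If $L\ge 2K+1$, then for almost every $\theta$,
$$\limsup_{P\to\infty}\frac{C(\theta,P)}{\log P}\le\frac{K(L-1)-1}{L}.$$
If the schedule is restricted to alternate relaying, the same bound holds for every $L\ge3$.

Thus the relay condition of [1] is replaced by a constant, and that constant is optimal.

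Theorem 1 uses global channel knowledge, although $O(K^2\log P)$ bits of it per block suffice (Section 2.5). The next theorem improves [1] with no additional channel knowledge at the sources or relays.

**Theorem 3.** Assume Rayleigh fading. Suppose that relay $i$ knows only its own coefficients $h_{ik},f_{ki}$, that the sources know nothing about the channel, and that each destination knows its own end-to-end gain. If $N\to\infty$ and $P\to\infty$, then with probability tending to one, alternate relaying gives every user the rate
$$\frac{L-1}{L}\,(\log N-\log\log N).$$
In particular, $N=\lceil P\rceil$ relays achieve $K(L-1)/L$ DoF.

**Credit for methods.** Modulating along monomials is real interference alignment [6]. Decoding monomial coefficients at a relay and re-evaluating them at another point is the idea of aligned network diagonalization [3]. Pre-cancelling a source's own past symbols is standard in successive relaying [5]. The new ingredients of Theorem 1 are the formal network (1) and the cancellation by a derivation.

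The converse uses a two-stage decoding argument in the spirit of the generalized network sharing and generalized cut-set bounds [7, 8], applied to a new three-slot cut. Theorem 3 uses the matched-filter relaying of [9, 10] and adds an analysis of inter-relay interference.

## 2. Achievability with $3K-1$ relays

Take a group $A$ of $K$ relays and a group $B$ of $b=2K-1$ relays. Any other relays stay silent. In odd slots $A$ listens and $B$ transmits, and in even slots the roles are reversed. The channel in use is therefore one of two triples of matrices:

$$
\theta_o=(H_A,\;G_{AB},\;F_B)\quad\text{in odd slots},\qquad
\theta_e=(H_B,\;G_{BA},\;F_A)\quad\text{in even slots}.
$$

Each triple lists the source–relay, relay–relay and relay–destination matrices.

We first solve the problem exactly for a noiseless formal network whose gains are rational functions. We then show that almost every Gaussian network can emulate it.

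### 2.1 The formal network

Let $\xi=(\xi_1,\dots,\xi_m)$ be independent indeterminates forming the entries of:

- a $K\times K$ matrix $S$ and a $b\times b$ matrix $T$;
- two **diagonal** $K\times K$ matrices $\Gamma$ and $\Lambda$;
- a $(K-1)\times K$ matrix $\Gamma'$ and a $K\times(K-1)$ matrix $\Lambda'$.

Over the ring $\mathcal R=\mathbb Z[\xi,(\det S\det T)^{-1}]$, define

$$
\begin{aligned}
H_o&=S, & G_o&=S\,[\Lambda\;\;\Lambda']\,T^{-1}, & F_o&=[I_K\;\;0]\,T^{-1},\\
H_e&=T\begin{bmatrix}I_K\\0\end{bmatrix}, & G_e&=T\begin{bmatrix}\Gamma\\ \Gamma'\end{bmatrix}S^{-1}, & F_e&=S^{-1}.
\end{aligned}\tag{1}
$$

Direct multiplication gives

$$
F_eH_o=I_K,\qquad F_oH_e=I_K,\qquad F_oG_eH_o=\Gamma,\qquad G_oH_e=H_o\Lambda. \tag{2}
$$

Define a derivation of $\mathcal R$ by
$$\partial=\sum_{i,j=1}^K (G_oG_eH_o)_{ij}\,\frac{\partial}{\partial S_{ij}},$$
and let it act entrywise on vectors and matrices. It obeys the Leibniz rule. Since $H_o=S$,

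$$
\partial H_o=G_oG_eH_o. \tag{3}
$$

Signals in the formal network are vectors over $\mathcal R$. In a slot $t$ of parity $\sigma\in\{o,e\}$, the sources send $x_t$ and the transmitting group sends $u_t$. The listening group receives $y_t=H_\sigma x_t+G_\sigma u_t$, and the destinations receive $v_t=F_\sigma u_t$.

### 2.2 The formal scheme

For $1\le t\le L-1$, let $w_t\in\mathbb Z[\xi]^K$ be a data vector whose $k$th entry belongs to source $k$. Put $w_t=0$ for all other $t$, and put $x_0=0$, $u_0=0$, $u_1=0$. For $t\ge1$ define

$$
x_t=\begin{cases}w_t-\Lambda x_{t-1}+\partial w_{t-2},&t\text{ odd},\\ w_t-\Gamma w_{t-1},&t\text{ even},\end{cases}
\qquad
u_{t+1}=\begin{cases}y_t-\partial u_{t-1},&t\text{ odd},\\ y_t,&t\text{ even}.\end{cases}\tag{4}
$$

These rules require no cooperation between nodes. Source $k$ uses only its own data, because $\Gamma$ and $\Lambda$ are diagonal. A relay in $B$ repeats what it heard. A relay in $A$ subtracts from what it heard the derivative of its own previous transmission.

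**Lemma 1.** We have $v_{t+1}=w_t$ for $1\le t\le L-1$.

*Proof.* We show by induction that $u_{t+1}=H_ow_t$ for odd $t$, and obtain the lemma along the way. For $t=1$ we have $u_2=y_1=H_ow_1$.

Suppose $u_{t+1}=H_ow_t$ for some odd $t$. In the even slot $t+1$,
$$v_{t+1}=F_eH_ow_t=w_t,\qquad u_{t+2}=y_{t+1}=H_ex_{t+1}+G_eH_ow_t.$$
In the odd slot $t+2$, (2) and (4) give
$$v_{t+2}=F_ou_{t+2}=x_{t+1}+\Gamma w_t=w_{t+1}.$$
Using (3) as well,
$$
\begin{aligned}
y_{t+2}&=H_ox_{t+2}+G_oH_ex_{t+1}+G_oG_eH_ow_t\\
&=H_o(x_{t+2}+\Lambda x_{t+1})+(\partial H_o)w_t\\
&=H_ow_{t+2}+H_o\,\partial w_t+(\partial H_o)w_t\\
&=H_ow_{t+2}+\partial u_{t+1}.
\end{aligned}
$$
Hence $u_{t+3}=H_ow_{t+2}$. ∎

### 2.3 Almost every channel is a specialization

The true channel does not satisfy (2). However, each of its two triples is, separately, a value of the corresponding formal triple.

Let $\Omega=\{\xi\in\mathbb C^m:\det S\det T\ne0\}$. On $\Omega$ define the holomorphic maps $\pi_\sigma=(H_\sigma,G_\sigma,F_\sigma)$ for $\sigma\in\{o,e\}$.

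**Lemma 2.** If $\Xi\subset\Omega$ has full measure, then each of $\pi_o(\Xi)$ and $\pi_e(\Xi)$ contains almost every triple of matrices of the appropriate sizes.

*Proof.* First take $\Xi=\Omega$ and consider $\pi_e$. Let $H,G$ be $b\times K$ matrices and let $F$ be an invertible $K\times K$ matrix. Write $z_1,\dots,z_K$ for the columns of $GF^{-1}$. For almost every $(H,G,F)$, all the $b\times b$ matrices
$$M_k=[\,H\;\;(z_j)_{j\ne k}\,],\qquad k=1,\dots,K,$$
are invertible.

Let $\Psi$ be the $K\times b$ matrix whose $k$th row is the $k$th row of $M_k^{-1}$. Then $\Psi H=I_K$, and $\Psi GF^{-1}$ is diagonal. Form $T$ by appending a basis of $\ker\Psi$ to the columns of $H$. Then $T$ is invertible and $\Psi=[I_K\;0]T^{-1}$. So the upper $K\times K$ block of $T^{-1}GF^{-1}$ is diagonal. Call it $\Gamma$, call the lower block $\Gamma'$, and put $S=F^{-1}$. Then $\pi_e(\xi)=(H,G,F)$ for any choice of $\Lambda,\Lambda'$.

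For $\pi_o$, note that $(F_o^{\mathsf T},G_o^{\mathsf T},H_o^{\mathsf T})$ is the value of $\pi_e$ with $(S,T,\Gamma,\Gamma')$ replaced by $(S^{-\mathsf T},T^{-\mathsf T},\Lambda,\Lambda'^{\mathsf T})$. So this case follows by transposition.

Now let $\Xi$ be any set of full measure. By the above and Sard's theorem, almost every triple is the image of a point at which $\pi_\sigma$ is a submersion. Cover all such points by countably many product charts in which $\pi_\sigma$ is a coordinate projection. By Fubini's theorem, almost every fibre in each chart meets $\Xi$. The lemma follows. ∎

### 2.4 Emulation on the Gaussian channel

We use the following result.

**Kleinbock's theorem** [11, Theorem 1.1, extremality part]. *Let $\varphi_1,\dots,\varphi_r$ be holomorphic on $\mathbb C^m$, with $1,\varphi_1,\dots,\varphi_r$ linearly independent over $\mathbb R$, and let $\nu>(r-1)/2$. Then for almost every $\xi$, the inequality*
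$$\Big|q_0+\sum_{i=1}^r q_i\varphi_i(\xi)\Big|\le\big(\max_{i\ge1}|q_i|\big)^{-\nu}$$
*has only finitely many integer solutions with $(q_1,\dots,q_r)\neq0$.*

**Alphabets.** Fix a degree $d$. For an integer polynomial $p$, let $\|p\|$ be the largest absolute value of a coefficient. Let each entry of $w_1,\dots,w_{L-1}$ have total degree at most $d$, with all of its $D_0=\binom{m+d}{m}$ coefficients in $\{1,\dots,Q\}$.

By (4) and the proof of Lemma 1, every entry of $x_t,u_t,y_t,v_t$ is an $\mathcal R$-linear combination of the data polynomials and their first partial derivatives. There are finitely many coefficients in these combinations, and they do not depend on $d$ or $Q$. Let $\Delta$ be a power of $\det S\det T$ that clears their denominators. Then every scalar formal signal $s$ satisfies

$$
\Delta s\in\mathcal C:=\{p\in\mathbb Z[\xi]:\ \deg p\le d+c,\ \|p\|\le C_1Q\},
$$

where $c$ is independent of $d$ and $Q$, and $C_1$ is independent of $Q$. Put $D=\binom{m+d+c}{m}$.

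**Evaluation points.** For $j\ge1$, let $\Xi_j$ be the compact set of $\xi\in\mathbb C^m$ such that $\|\xi\|\le j$, $|\det S\det T|\ge1/j$, and

$$
|p(\xi)|\ge j^{-1}\|p\|^{-D/2}\quad\text{for all nonzero integer polynomials }p\text{ of degree}\le d+c. \tag{5}
$$

Apply Kleinbock's theorem to the $D-1$ nonconstant monomials of degree at most $d+c$, with $\nu=D/2$. Almost every $\xi$ is a root of no nonzero integer polynomial, so the finitely many exceptions are absorbed by increasing $j$. Hence $\bigcup_j\Xi_j$ has full measure.

Let $\Theta_j$ be the set of $\theta$ with $\theta_o\in\pi_o(\Xi_j)$ and $\theta_e\in\pi_e(\Xi_j)$. These sets are closed and increase with $j$. Each of $\theta_o$ and $\theta_e$ is a coordinate projection of $\theta$, so Lemma 2 shows that $\bigcup_j\Theta_j$ has full measure.

Fix $\theta\in\Theta_j$, and choose $\xi^o,\xi^e\in\Xi_j$ with $\pi_\sigma(\xi^\sigma)=\theta_\sigma$. No relation between the two points is required, so reciprocity causes no difficulty.

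**One run.** A *run* consists of one channel use from each of the $L$ slots, so a block contains $n$ runs. Choose $C_2=C_2(d,j)$ such that $|p(\xi)|\le C_2Q$ for all $p\in\mathcal C$ and $\xi\in\Xi_j$. Set
$$Q=\lfloor P^{1/(D+3)}\rfloor,\qquad \gamma=\frac{\sqrt P}{C_2Q}.$$

In a slot of parity $\sigma$, a node whose formal signal is $s$ transmits the complex number $\gamma\,(\Delta s)(\xi^\sigma)$. If an earlier decoding error has made $\Delta s\notin\mathcal C$, it transmits $0$ instead. The power constraint therefore always holds.

Evaluation at $\xi^\sigma$ is a ring homomorphism $\mathcal R\to\mathbb C$ that maps the formal gains of this slot to the true gains. So, in the absence of earlier errors, a node whose formal reception is $y$ observes
$$\gamma\,(\Delta y)(\xi^\sigma)+\text{noise}.$$
By (5), the points $\gamma\,p(\xi^\sigma)$ with $p\in\mathcal C$ are pairwise separated by at least

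$$
\mu=\gamma\,j^{-1}(2C_1Q)^{-D/2}\ \ge\ c_1\sqrt P\,Q^{-(D+2)/2}\ \ge\ c_1P^{1/(2D+6)},
$$

where $c_1=c_1(d,j)>0$. Each receiver decodes to the nearest such point, which gives it an element of $\mathcal R$. Each relay then applies (4) symbolically.

Call a run *bad* if one of its noise samples has modulus at least $\mu/4$. In a run that is not bad, induction on the slots shows that all decisions are correct. By Lemma 1, every destination then recovers its $L-1$ data polynomials. Runs are bad independently of one another, with a probability that tends to $0$ as $P\to\infty$.

**Outer code.** Fix $\delta\in(0,1)$, and take $P$ so large that a run is bad with probability less than $\delta/3$. Each source codes across the $n$ runs, over its data alphabet of size $a=Q^{(L-1)D_0}$.

A Hamming ball of radius $\delta n$ contains at most $2^na^{\delta n}$ words. Greedy selection therefore gives a code with minimum distance greater than $\delta n$ and at least $2^{-n}a^{(1-\delta)n}$ words. By the law of large numbers, fewer than $\delta n/2$ runs are bad with probability tending to one as $n\to\infty$. Hence every user achieves the rate

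$$
\frac{(1-\delta)(L-1)D_0\log Q-1}{L}. \tag{6}
$$

For almost every $\theta$, this holds for every $d$ and $\delta$ once $P$ is large enough. Thus
$$\liminf_{P\to\infty}\frac{C(\theta,P)}{\log P}\ge(1-\delta)\,\frac{K(L-1)}{L}\cdot\frac{D_0}{D+3}.$$
Since $m$ and $c$ do not depend on $d$, the ratio $D_0/(D+3)$ tends to $1$ as $d\to\infty$. Letting $\delta\to0$ proves the lower bound in Theorem 1. The upper bound is proved in Section 3.2.

### 2.5 Finite-rate channel knowledge suffices

**Corollary.** Assume Rayleigh fading and $N=3K-1$, and fix $\varepsilon>0$. Suppose the nodes share a random dither and know only a common $O(K^2\log P)$-bit quantization of $\theta$. Then, with probability tending to one as $P\to\infty$, each user achieves the rate $(1-\varepsilon)\frac{L-1}{L}\log P$.

*Proof.* Quantize each real coordinate of $\theta$ with step $P^{-1/2}$ and subtractive uniform dither. The reconstruction is $\hat\theta=\theta+e$, where $e$ is independent of $\theta$ and has entries of modulus at most $P^{-1/2}$. The description takes $O(K^2\log P)$ bits whenever $\|\theta\|\le P$, an event whose probability tends to one.

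Choose $d$ and $\delta$ with $(1-\delta)D_0/(D+3)>1-\varepsilon$. Since $\theta$ has a density, the law of $\hat\theta$ converges to that of $\theta$ in total variation. So $\Pr(\hat\theta\in\Theta_j)\to\Pr(\theta\in\Theta_j)$ for each $j$.

When $\hat\theta\in\Theta_j$, run the scheme designed for $\hat\theta$. All inputs have modulus at most $\sqrt P$, so the mismatch changes each received sample by at most $N+K$. This is less than $\mu/4$ for large $P$, uniformly on $\Theta_j$. Runs that are not bad are therefore still decoded correctly, and (6) is achieved. Finally, let $j\to\infty$ sufficiently slowly with $P$. ∎

The number of bits does not depend on $n$, so it is negligible compared with the data in a block.

## 3. The converse

Fix a schedule and a sequence of codes with vanishing error probability, and assume $P\ge1$. Write $W=(W_1,\dots,W_K)$. Constants in $O(n)$ may depend on $\theta,K,N,L$, but not on $P$ or the code. There are finitely many schedules, so it suffices to treat each one separately.

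### 3.1 A genie bound

Let $\mathcal P_s$ denote all relay receptions in slots $1,\dots,s$, with $\mathcal P_0$ empty. It determines all relay transmissions up to and including slot $s+1$.

An *observation* is one of the length-$n$ vectors $Y_i(t)$, $V_k(t)$, or $\tilde U_i(t)=U_i(t)+Z''_i(t)$, where $Z''$ is new independent unit Gaussian noise. A *genie* $\mathcal G$ consists of $\mathcal P_s$ and $r$ observations from slots after $s$. Its *cost* is $Ks+r$.

Call a destination noise vector $Z'_k(t)$ *unused* if $V_k(t)$ is not in $\mathcal G$. A *correction* $\mathcal E$ consists of one vector for each unused $Z'_k(t)$. That vector equals $Z'_k(t)$ plus a linear combination of noise vectors other than the unused ones, with coefficients depending only on $\theta$.

**Lemma 3.** Let $\{1,\dots,K\}=I\sqcup J$. Suppose that $(\mathcal G,\mathcal E)$ determines all receptions of the destinations in $I$, and that $(\mathcal G,\mathcal E,W_I)$ determines all receptions of the destinations in $J$. Then
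$$H(W)\le (Ks+r)\,n\log P+O(n)+o(n).$$

*Proof.* Fano's inequality gives $H(W_I\mid\mathcal G,\mathcal E)=o(n)$ and $H(W_J\mid\mathcal G,\mathcal E,W_I)=o(n)$. Hence
$$H(W)\le I(W;\mathcal G)+I(W;\mathcal E\mid\mathcal G)+o(n).$$

The entries of $\mathcal E$ have bounded variance, so $h(\mathcal E\mid\mathcal G)\le O(n)$. Destinations never transmit, so $\mathcal G$ is a function of $W$ and the noises other than the unused ones. Conditioning on all of these shows that $h(\mathcal E\mid\mathcal G,W)$ is at least the entropy of the unused noises. Thus $I(W;\mathcal E\mid\mathcal G)=O(n)$.

Given $\mathcal P_{t-1}$, the relay transmissions in slot $t$ are known. After they are subtracted, the relay receptions in slot $t$ form the output of a Gaussian channel with $K$ inputs of power $O(P)$. Each slot therefore contributes at most $Kn\log P+O(n)$, and
$$I(W;\mathcal P_s)\le Ks\,n\log P+O(n).$$

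Now list the $r$ observations in chronological order. Each is a signal of power $O(P)$ plus a unit noise. That noise is independent of the collection consisting of this signal, $W$, $\mathcal P_s$ and the earlier observations. By the chain rule, each observation adds at most $n\log P+O(n)$ to $I(W;\mathcal G)$. ∎

Call a genie *sufficient* if it satisfies the hypothesis of Lemma 3 for some $\mathcal E,I,J$. A sufficient genie of cost $\kappa$ bounds the DoF by $\kappa/L$.

### 3.2 Two simple genies

The genie $\mathcal P_{L-1}$ determines every relay transmission, so it is sufficient. Its cost is $K(L-1)$. This gives the upper bound in Theorem 1 and completes the proof of that theorem. ∎

To prove Theorem 2, we find a sufficient genie of cost at most $K(L-1)-1$.

For $1\le s\le L-1$, let $a_s$ be the number of relays that listen in slot $s$ and transmit in slot $s+1$. Form a genie from $\mathcal P_{s-1}$, the slot-$s$ receptions of these $a_s$ relays, and all destination receptions in slots $s+2,\dots,L$. It determines all relay transmissions through slot $s+1$, so it is sufficient. Its cost is
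$$K(s-1)+a_s+K(L-s-1)=K(L-2)+a_s.$$
If some $a_s\le K-1$, we are done. We may therefore assume

$$
a_s\ge K\qquad(1\le s\le L-1). \tag{7}
$$

### 3.3 Choosing three slots

Let $\lambda_s$ be the number of relays listening in slot $s$. We claim that

$$
\lambda_{t-1}\le\lambda_{t+1}\quad\text{for some }t\in\{2,\dots,L-1\}. \tag{8}
$$

For alternate relaying with $L\ge3$, take $t=2$. Otherwise $L\ge2K+1$. By (7), we have $K\le\lambda_s\le N-K\le2K-2$ for $2\le s\le L-1$. So the $K$ integers $\lambda_2,\lambda_4,\dots,\lambda_{2K}$ lie in a set of size $K-1$ and cannot be strictly decreasing. This proves (8).

Fix such a $t$, and define four disjoint sets of relays by their modes:

| Set | Slot $t-1$ | Slot $t$ | Slot $t+1$ |
|---|---|---|---|
| $A_0$ | transmit | listen | transmit |
| $A_1$ | listen | listen | transmit |
| $B_0$ | listen | transmit | listen |
| $B_1$ | listen | transmit | transmit |

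By (7), $|A_0|+|A_1|\ge K$ and $|B_0|+|B_1|\ge K$. Put
$$\alpha=|A_0|+|A_1|+|B_1|,\qquad \beta=|B_0|+|B_1|+|A_1|,\qquad q=\alpha-K+1.$$
We have $\alpha\le N-\lambda_{t+1}$ and $\beta\le\lambda_{t-1}$. Hence (8) gives $\alpha+\beta\le N\le3K-2$. Since $\alpha\ge K$ and $\beta\ge K+|A_1|$,

$$
1\le q\le 2K-1-\beta\le K-1-|A_1|<|A_0|. \tag{9}
$$

Since $|A_0|-|B_0|=\alpha-\beta$, we also have

$$
(|A_0|+K-q)-(q+|B_0|)=3K-2-\alpha-\beta\ge0. \tag{10}
$$

Let $J$ be a set of $q$ users and let $I$ be its complement. Consider the following matrix of channel coefficients, where subscripts indicate rows and columns:
$$M=\begin{bmatrix}H_{A_0,J}&G_{A_0,B_0}\\ 0&F_{I,B_0}\end{bmatrix}.$$

This matrix has full column rank for almost every $\theta$. Indeed, by (9) we can assign its first $q$ columns to distinct rows in $A_0$. By (10) we can then assign the other columns to distinct remaining rows. No assigned position lies in the zero block. All entries outside that block are distinct coordinates of $\theta$, because $A_0\cap B_0=\varnothing$. So the corresponding maximal minor is a nonzero polynomial in $\theta$.

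### 3.4 The three-slot genie

Let $\mathcal G$ consist of
$$\mathcal P_{t-2},\quad Y_{B_1}(t-1),\quad Y_{A_0}(t),\quad V_I(t),\quad \tilde U_{A_1}(t+1),$$
together with all destination receptions in slots $t+2,\dots,L$. Its cost is
$$K(t-2)+\alpha+(K-q)+K(L-t-1)=K(L-1)-1.$$
To show that it is sufficient, we reconstruct the destination receptions that it omits.

*Slots up to $t-1$.* Here $\mathcal P_{t-2}$ determines all relay transmissions. We put the destination noises of these slots in $\mathcal E$.

*Slot $t+1$.* A relay transmitting in this slot either lies in $A_0\cup A_1\cup B_1$, or listened in neither slot $t-1$ nor slot $t$. Unless it lies in $A_1$, its whole reception history is in $\mathcal G$, so its transmission is known. For $A_1$ we have $\tilde U_{A_1}(t+1)$. Thus $\mathcal G$ determines $V_k(t+1)$ up to the term
$$Z'_k(t+1)-\sum_{i\in A_1}f_{ki}Z''_i(t+1),$$
which we put in $\mathcal E$.

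Since $V_I(t)$ is in $\mathcal G$, all receptions of the destinations in $I$ are now determined. Only $V_J(t)$ remains, and for it we may use $W_I$.

*Slot $t$.* The messages $W_I$ determine $X_I(t)$. A relay outside $B_0$ that transmits in slot $t$ either lies in $B_1$ or did not listen in slot $t-1$, so $\mathcal G$ determines its transmission. Subtracting all known terms from $Y_{A_0}(t)$ and $V_I(t)$ leaves
$$M\begin{bmatrix}X_J(t)\\U_{B_0}(t)\end{bmatrix}+\begin{bmatrix}Z_{A_0}(t)\\Z'_I(t)\end{bmatrix}.$$
A left inverse of $M$ recovers $U_{B_0}(t)$ up to a linear combination of $Z_{A_0}(t)$ and $Z'_I(t)$. Hence, for each $k\in J$, we know $V_k(t)$ up to $Z'_k(t)$ plus such a combination. We put these terms in $\mathcal E$ as well.

Thus $\mathcal G$ is sufficient, and Lemma 3 proves Theorem 2. ∎

## 4. Local channel knowledge: proof of Theorem 3

Write $O_p(1)$ for a quantity that is bounded in probability over the fading as $N\to\infty$. We use two standard facts:

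- An $\ell\times\ell$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries has operator norm with $r$th moment $O(\ell^{r/2})$, for each fixed $r$.
- A polynomial $\psi$ of independent standard real Gaussians satisfies the Poincaré inequality $\operatorname{Var}\psi\le\mathbb E\|\nabla\psi\|^2$.

**The scheme.** Let $\ell=\lfloor N/(2K)\rfloor$ and $\rho=\ell^{-1/2}$. Use two alternating groups $A$ and $B$, each consisting of $K$ clusters of $\ell$ relays. Relay $i$ in cluster $k$ sends
$$U_i(t+1)=\rho\,\phi_iY_i(t),\qquad \phi_i=\overline{f_{ki}h_{ik}}\,/\,|f_{ki}h_{ik}|,$$
with $U(1)=0$. Each source sends an independent unit-power Gaussian codeword in each of the slots $1,\dots,L-1$.

Let $H$ and $F$ be the source–relay and relay–destination matrices of the $2K\ell$ active relays. Let $\Phi=\operatorname{diag}(\phi_i)$, let $\Pi_t$ be the coordinate projection onto the group listening in slot $t$, and put
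$$G_0=\begin{bmatrix}0&G_{AB}\\G_{AB}^{\mathsf T}&0\end{bmatrix}.$$
Then $Y(t)=\Pi_t(HX(t)+Z(t))+G_0U(t)$. Iterating gives

$$
U(t+1)=\sum_{j=0}^{t-1}E_{t,j}\big(HX(t-j)+Z(t-j)\big),\qquad E_{t,j}=\rho^{j+1}(\Phi G_0)^j\Phi\,\Pi_{t-j}.
$$

The destinations receive $FU(t+1)+Z'(t+1)$.

**Power and noise.** The norms $\rho\|H\|$, $\rho\|F\|$ and $\rho\|G_0\|$ are $O_p(1)$. Hence so are $\|E_{t,j}\|$, $\|E_{t,j}H\|$ and $\|FE_{t,j}\|$. The largest relay power is therefore $O_p(1)$, so all power constraints hold with probability tending to one as $P\to\infty$. The total noise power at each destination is also $O_p(1)$.

**Terms with $j=0$.** The $(k,k')$ entry of $FE_{t,0}H$ is $\rho\sum_i f_{ki}\phi_ih_{ik'}$, summed over the listening group. The summands are independent and have second moment $1$. A summand has mean zero unless $k=k'$ and $i$ lies in cluster $k$. In that case its mean is $\mathbb E|f_{ki}|\,\mathbb E|h_{ik}|=\pi/4$. Therefore
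$$FE_{t,0}H=\tfrac{\pi}{4}\sqrt\ell\;I_K+O_p(1).$$

**Terms with $j\ge1$.** These carry the inter-relay interference. Condition on $H$ and $F$, which also fixes $\Phi$. Any entry $\psi$ of $FE_{t,j}H$ is a homogeneous polynomial of degree $j$ in the entries of $G_{AB}$. Its mean is zero, because the law of $G_{AB}$ is invariant under multiplication by a complex number of modulus one.

By the product rule, the derivative of $\psi$ along any perturbation of $G_{AB}$ of unit Frobenius norm has modulus at most
$$j\rho^{j+1}\|F\|\,\|H\|\,\|G_0\|^{j-1}.$$
Apply the Poincaré inequality to the real and imaginary parts of $\psi$, and then average over $H$ and $F$. This gives
$$\mathbb E|\psi|^2=O\big(\ell^{-(j+1)}\cdot\ell\cdot\ell\cdot\ell^{\,j-1}\big)=O(1).$$

**Conclusion.** Destination $k$ receives $X_k(t)$ in slot $t+1$ with gain $\frac\pi4\sqrt\ell+O_p(1)$. All other codewords and all noises together have power $O_p(1)$. So, with probability tending to one, each of the $K(L-1)$ codewords is received with signal-to-interference-and-noise ratio at least $N/\log N$. Treating interference as noise, each codeword then supports the rate $\log N-\log\log N$. Each user sends $L-1$ codewords in $L$ slots, which proves Theorem 3. ∎

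## 5. Scope of the results

The scheme of Theorem 1 is a different protocol from the decode-and-forward selection scheme of [1]: its relays decode integer combinations of symbols rather than messages. As with other real alignment schemes, the rate approaches its DoF limit slowly in $P$.

Theorem 2 concerns the exact value $K(L-1)/L$, with messages delivered within one block, as in [1]. It does not determine the least fixed $N$ for which the DoF merely tend to $K$ as $L\to\infty$. That number is at most $3K-1$ by Theorem 1. It is at least $2K$ by Lemma 3: with $s=0$, the genie of all $Y_i(t)$ and the genie of all $\tilde U_i(t)$ are both sufficient, and their costs add up to $NL$. Its exact value for $K\ge2$ is left open.

## References

[1] W.-Y. Shin, V. V. Mai, B. C. Jung, H. J. Yang, "Opportunistic network decoupling with virtual full-duplex operation in multi-source interfering relay networks," arXiv:1609.07589.

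[2] H. Lin, W.-Y. Shin, B. C. Jung, "Multi-stream opportunistic network decoupling: relay selection and interference management," arXiv:1810.03298.

[3] I. Shomorony, A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: 'Everyone gets the entire cake'," arXiv:1210.2143.

[4] T. Gou, C. Wang, S. A. Jafar, "Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel with interfering relays," Proc. Allerton Conference, 2011.

[5] S.-N. Hong, G. Caire, "Full-duplex relaying with half-duplex relays," arXiv:1311.6247.

[6] A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, A. K. Khandani, "Real interference alignment: exploiting the potential of single antenna systems," IEEE Trans. Inf. Theory 60, 2014.

[7] S. Kamath, V. Anantharam, D. Tse, C.-C. Wang, "The two-unicast problem," arXiv:1506.01105.

[8] I. Shomorony, A. S. Avestimehr, "A generalized cut-set bound for deterministic multi-flow networks and its applications," arXiv:1404.4995.

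[9] H. Bölcskei, R. U. Nabar, Ö. Oyman, A. J. Paulraj, "Capacity scaling laws in MIMO relay networks," IEEE Trans. Wireless Commun. 5, 2006.

[10] A. F. Dana, B. Hassibi, "On the power efficiency of sensory and ad hoc wireless networks," IEEE Trans. Inf. Theory 52, 2006.

[11] D. Kleinbock, "Baker–Sprindžuk conjectures for complex analytic manifolds," arXiv:math/0210369.
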